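\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{nthm}{Theorem}[section]
\newtheorem{nlemma}[nthm]{Lemma}
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{defi}[nthm]{Definition}
\newtheorem{remark}[nthm]{Remark}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ft}{\mathrm{ft}}

\begin{document}

\title{Gamma Conjecture $1$ for the twistor bundles of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gamma Conjecture $1$ for the twistor bundle of every closed oriented hyperbolic manifold of dimension $2n\geq 6$. This was known for $6$-manifolds with vanishing Stiefel--Whitney classes. More generally, whenever the Reznikov form tames the Eells--Salamon almost complex structure, we show that the conjecture holds if and only if the rational Pontryagin classes of the base vanish. This gives counterexamples for every $n\geq 3$. The strong form of the modified Gamma conjecture nevertheless holds for all of these twistor bundles. The proofs rest on a formula for the square of the $J$-function as a Wronskian of hypergeometric series.
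\end{abstract}

\section{Introduction}

\begin{defi}
For a complex vector bundle $E$ with Chern roots $\delta_i$, put $\hG(E)=\prod_i\Gamma(1+\delta_i)$. The Gamma class of an almost complex manifold $X$ is $\Gamma_X=\hG(TX)$.
\end{defi}

The quantum differential equation of a closed monotone symplectic manifold $X$ has a distinguished $H^*(X)$-valued solution $J(t)$, recalled in Section \ref{sec:qde}. Its degree zero part $\langle J(t),pt\rangle$ is the quantum period. Galkin, Golyshev and Iritani \cite{GGI} predicted the direction in which $J(t)$ grows.

\begin{defi}
Gamma Conjecture $1$ for $X$ is the statement
\begin{equation}\label{eq:gamma1}
\lim_{t\to+\infty}\frac{J(t)}{\langle J(t),pt\rangle}=\Gamma_X .
\end{equation}
\end{defi}

This is known for Grassmannians \cite{GGI}, Fano threefolds of Picard rank one \cite{GoZ}, del Pezzo surfaces \cite{HKLY} and flag varieties \cite{CL,Chow}, among others. It fails for certain toric Fano manifolds of Picard rank two, which led the authors of \cite{GHIKLS} to propose modified conjectures.

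Let $M$ be a closed connected oriented Riemannian manifold of dimension $2n\geq 6$. Its twistor bundle $\tau:Z\to M$ consists of the positively oriented orthogonal complex structures $\psi$ on the tangent spaces of $M$. It carries the Eells--Salamon almost complex structure $J_-$ \cite{ES} and Reznikov's closed $2$-form $\omega$ \cite{Rez}. We call $M$ \emph{admissible} if $\omega$ tames $J_-$, in which case $(Z,\omega)$ is monotone. Every metric with sectional curvatures in $[-1-\varepsilon,-1]$, where $\varepsilon<3/(2n-2)$, is admissible (Lemma \ref{lem:adm}). For hyperbolic $M$, the manifold $Z$ has no K\"ahler structure; see \cite{FP,Evans}.

Evans \cite{Evans} found the quantum cohomology of $Z$ when $M$ is a hyperbolic $6$-manifold with vanishing Stiefel--Whitney classes, and Hugtenburg \cite{Hug} proved \eqref{eq:gamma1} for the same manifolds. We remove the restrictions on both the dimension and the Stiefel--Whitney classes.

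\begin{intthm}\label{thm:A}
For every $n\geq3$, Gamma Conjecture $1$ holds for the twistor bundle of every closed oriented hyperbolic $2n$-manifold.
\end{intthm}

The range is complete, since $Z$ is not monotone for $n\leq2$. One might expect the same conclusion for all admissible metrics. This is false, and we determine exactly when it fails.

\begin{intthm}\label{thm:B}
Let $Z$ be the twistor bundle of an admissible manifold $M$. Then
\begin{equation}\label{eq:limit}
\lim_{t\to+\infty}\frac{J(t)}{\langle J(t),pt\rangle}=\Gamma_Z\cup\tau^*\hG(TM\otimes\CC)^{-1}=\Gamma_Z\cup\tau^*\big(1-\zeta(2)p_1(M)+\cdots\big).
\end{equation}
Thus $Z$ satisfies Gamma Conjecture $1$ if and only if all rational Pontryagin classes of $M$ vanish. In every dimension $2n\geq6$ there are admissible manifolds for which the conjecture fails.
\end{intthm}

The conjecture also has a formulation in terms of the flat section $s_X(t)$ attached to $\Gamma_X$. The two formulations agree under Property $\mathcal O$, which requires the spectral radius of $c_1\star$ to be a simple eigenvalue \cite{GGI}. For twistor bundles they come apart.

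\begin{intthm}\label{thm:C}
Let $M$ be admissible, and put $m=n-2$ and $T=2^{1/m}m/\sin(\pi/2m)$.
\begin{enumerate}
\item The spectral radius of $c_1\star$ on $H^*(Z)$ is $T$, and $T$ is an eigenvalue of multiplicity $2\dim H^*(M)$.
\item If $\langle J(t),pt\rangle=\sum_k g_kt^k$, then $\limsup_k|k!\,g_k|^{1/k}=T$.
\item For some $\varepsilon>0$, the function $e^{Tt}s_Z(t)$ grows at most polynomially as $t\to\infty$ with $|\arg t|<\frac\pi2+\varepsilon$.
\end{enumerate}
\end{intthm}

\begin{remark}
Parts 2 and 3 are the strong form of the modified Gamma conjecture \cite[Conjecture 5.14]{GHIKLS}, which is stated there for Fano manifolds. So this form holds for $Z$ even when \eqref{eq:gamma1} does not.
\end{remark}

\begin{remark}
We do not treat metrics for which $\omega$ is symplectic but does not tame $J_-$. The second theorem of \cite{Hug}, on unramified exponential type, has already been extended to all closed monotone symplectic manifolds by Chen \cite{Chen}. We use Chen's theorem only for Theorem \ref{thm:C}.
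\end{remark}

\subsection{A Wronskian formula for the $J$-function}

The proof in \cite{Hug} computes the coefficients of $J(t)$, reduces \eqref{eq:gamma1} to a limit of these coefficients (see also \cite{HKL}), and checks that limit degree by degree using multiple zeta values. We use a closed formula valid for all $n$ instead. Let $L=(\tau^*TM,\psi)$ be the tautological rank $n$ bundle on $Z$. Write $q=t^{2n-4}$, $\theta=q\,d/dq$ and $(a)_d=a(a+1)\cdots(a+d-1)$.

\begin{intthm}\label{thm:D}
There is a symmetric holomorphic function $J(q;x)=q^{(x_1+\dots+x_n)/2}(1+O(q))$ of $x$ near $0\in\CC^n$ such that, for every admissible $2n$-manifold, $J(t)$ is its Taylor series evaluated at the Chern roots of $L^*$. It satisfies
\begin{equation}\label{eq:wronskian}
J(q;x)^2=\frac{\det\big(\theta^{k-1}f_{x_i}\big)_{i,k=1}^n}{\prod_{i<j}(x_j-x_i)},
\qquad
f_a=\sum_{d\geq0}\frac{(-1)^{(n-1)d}\,(a)_d\,(a+1)_d\,(2a+1)_{2d}}{\prod_{j=1}^n(1+a-x_j)_d\,(1+a+x_j)_d}\,q^{a+d}.
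\end{equation}
\end{intthm}

In Section \ref{sec:qh} we compute quantum multiplication by $c_1$. The idea of building the obstruction bundle from vectors on $M$ is due to Evans \cite{Evans}; we give a treatment that applies in variable curvature. In Section \ref{sec:J} we express the answer through a Clifford algebra and deduce Theorem \ref{thm:D}. This step is modelled on the quantum Satake correspondence of Golyshev and Manivel \cite{GM} for spinor varieties; see \cite{AN,KV} for equivariant versions and \cite{GGI} for its use on Grassmannians. Section \ref{sec:laplace} finds the asymptotics of the Wronskian. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:C} in Section \ref{sec:flat}.

\section{The quantum differential equation}\label{sec:qde}

Let $X$ be a closed monotone symplectic manifold. Cohomology has complex coefficients, and Gromov--Witten invariants are those of \cite{MS}. For $\beta\neq0$, let $\GW_\beta\in H_*(X\times X)$ be the class of the pseudocycle of two-pointed spheres in class $\beta$. Its degree is $2(\dim_\CC X+c_1(\beta)-1)$. By the divisor axiom, quantum multiplication by $c_1$ along the anticanonical line is given by
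\begin{equation}\label{eq:divisor}
\int_X(c_1\star_ta)\cup b=\int_Xc_1\cup a\cup b+\sum_{\beta\neq0}c_1(\beta)\,t^{c_1(\beta)}\langle a\times b,\GW_\beta\rangle .
\end{equation}
We write $\star$ for $\star_1$. There is a unique $\mathrm{End}(H^*(X))$-valued function satisfying
\begin{equation}
t\partial_t\JJ=\JJ\circ(c_1\star_t),\qquad \JJ(t)=e^{c_1\log t}(1+O(t)),
\end{equation}
and the $J$-function is $J(t)=\JJ(t)1$. Let $\mu$ act on $H^k(X)$ by $(k-\dim_\CC X)/2$. By homogeneity, $t^\mu\JJ(t)^{-1}$ is a fundamental solution of
\begin{equation}\label{eq:flat}
\frac{ds}{dt}=\Big(-c_1\star{}+\frac\mu t\Big)s .
\end{equation}
The flat section attached to the Gamma class is $s_X(t)=t^\mu\JJ(t)^{-1}\Gamma_X$. In \cite{GGI,GHIKLS} it is written $S(z)z^{-\mu}z^{c_1}\Gamma_X$, with $z=1/t$.

We compute $\GW_\beta$ with a non-generic tame almost complex structure $J_0$, using two standard facts.

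\begin{nlemma}\label{lem:support}
Suppose that an open set $U\subset X\times X$ contains the evaluation of every two-pointed genus zero stable $J_0$-holomorphic map in class $\beta$. Then $\GW_\beta$ lies in the image of $H_*(U)$.
\end{nlemma}
\begin{proof}
By Gromov compactness, the hypothesis persists for a generic structure close to $J_0$. The closure of the resulting pseudocycle is then a compact subset of $U$.
\end{proof}

\begin{nlemma}[{\cite[Section 7.2]{MS}}]\label{lem:obs}
Suppose that all unmarked genus zero stable $J_0$-holomorphic maps in class $\beta$ are embedded spheres. Suppose also that they form a closed manifold which is clean, meaning that the kernel of each linearised operator is the tangent space to the parametrised moduli space. Then the cokernels form a vector bundle, and $\GW_\beta$ is the pushforward of the cap product of its Euler class with the two-pointed moduli space.
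\end{nlemma}

\section{Quantum cohomology of twistor bundles}\label{sec:qh}

The Levi-Civita connection writes a tangent vector to $Z$ at $\psi$ as a pair $(\dot\psi,\xi)$. Here $\dot\psi$ is a skew endomorphism anticommuting with $\psi$, and $\xi\in TM$. In these terms $J_-(\dot\psi,\xi)=(-\psi\dot\psi,\psi\xi)$.

The map $\psi\mapsto\ker(\psi-\ii)$ identifies the fibre $F_p$ holomorphically with one family of maximal isotropic subspaces of $T_pM\otimes\CC$. It identifies $L$ with the tautological subbundle, and $TZ=\Lambda^2L^*\oplus L$. Let $x_1,\dots,x_n$ be the Chern roots of $L^*$, and set
\begin{equation}
h=\tfrac12(x_1+\dots+x_n),\qquad m=n-2,\qquad\text{so that}\qquad c_1(Z)=2mh .
\end{equation}
The class $h$ has degree one on a line $\ell\subset F_p$.

Up to a positive constant, $\omega$ is the first Chern form of $L^*$ for the connection $\nabla-\frac12\psi\nabla\psi$. Hence $[\omega]$ is a positive multiple of $c_1(Z)$. The form is block diagonal and is K\"ahler on the fibres. Its horizontal part is a positive multiple of $-\sum_kR(\cdot,\cdot,e_k,\psi e_k)$, where $e_1,\dots,e_n$ is a unitary basis for $\psi$ and $R(e,e',e,e')$ is the sectional curvature (see \cite{Rez,Evans}). So $M$ is admissible exactly when, for all $\psi$ and all unitary bases,
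\begin{equation}\label{eq:tame}
R(e_1,\psi e_1,e_1,\psi e_1)+\sum_{k=2}^nR(e_1,\psi e_1,e_k,\psi e_k)<0 .
\end{equation}

\begin{nlemma}\label{lem:adm}
An admissible manifold has negative sectional curvature. If the sectional curvatures of $M$ lie in $[-1-\varepsilon,-1]$ with $\varepsilon<3/(2n-2)$, then $M$ is admissible.
\end{nlemma}
\begin{proof}
Average \eqref{eq:tame} over the group $SO(2n-2)$ fixing $e_1$ and $\psi e_1$. As $n\geq3$, this group has no invariant bivector on $\mathbb R^{2n-2}$, so only the first term survives. For the second claim we argue as in \cite{Rez}. Berger's inequality \cite{Ber} bounds each of the other $n-1$ terms by $\frac23\varepsilon$, while the first term is at most $-1$.
\end{proof}

From now on $M$ is admissible.

\subsection{Holomorphic spheres}

A vector field $W$ on $M$ and a number $\epsilon\geq0$ define an almost complex structure
\begin{equation}
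J_\epsilon(\dot\psi,\xi)=(-\psi\dot\psi,\ \psi\xi+\epsilon\dot\psi W).
\end{equation}
It equals $J_-$ for $\epsilon=0$, and it is tame for small $\epsilon$. The next lemma does not require $M$ to be compact.

\begin{nlemma}\label{lem:stokes}
Suppose that $\langle\nabla_\xi W,\xi\rangle\geq|\xi|^2$ and $\|\nabla W\|\leq C$ over a subset $\mathbb B\subset M$, and that $\epsilon C^2<1$. Then every $J_\epsilon$-holomorphic sphere lying over $\mathbb B$ is contained in a fibre. If $\epsilon>0$, the vector $\psi W$ is constant along the sphere.
\end{nlemma}
\begin{proof}
Write the sphere as $u=(v,\psi)$ with $v=\tau\circ u$. Subscripts $1,2$ denote covariant derivatives in local conformal coordinates. The equations are $\psi_2=-\psi\psi_1$ and $v_2=\psi v_1+\epsilon b$, where $b=\psi_1W$. For the $1$-form $\vartheta=\langle\psi W,d\tau\rangle$ on $Z$ they give
\begin{align*}
u^*d\vartheta(\partial_1,\partial_2)&=\langle(\psi W)_1,v_2\rangle-\langle(\psi W)_2,v_1\rangle\\
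&=\epsilon|b|^2+\langle\nabla_{v_1}W,v_1\rangle+\langle\nabla_{v_2}W,v_2\rangle+\epsilon\langle\psi\nabla_{v_1}W-\nabla_{v_2}W,b\rangle\\
&\geq\tfrac\epsilon2|b|^2+(1-\epsilon C^2)\big(|v_1|^2+|v_2|^2\big).
\end{align*}
The left side integrates to zero, so $dv=0$ and $\epsilon b=0$.
\end{proof}

Apply this with $\epsilon=0$ on the universal cover of $M$, taking $W$ to be the gradient of half the squared distance from a point. The hypothesis on $W$ holds by Lemma \ref{lem:adm} and Hessian comparison. It follows that every genus zero stable $J_-$-holomorphic map lies in a fibre, as Fine and Panov \cite{FP} showed for hyperbolic $M$. In particular, only the classes $d\ell$ with $d\geq1$ contribute to \eqref{eq:divisor}.

\begin{nprop}\label{prop:higher}
We have $\GW_{d\ell}=0$ for all $d\geq2$.
\end{nprop}
\begin{proof}
On a sphere of degree $d'$ in $F_p$, the bundle $L$ is a subbundle of a trivial bundle and has degree $-2d'$. It therefore contains a constant subspace of dimension at least $n-2d'$. Adding codimensions over the components, we see that two points on a stable curve of degree $d$ give isotropic subspaces meeting in dimension $n-2e$, for some $0\leq e\leq d$. The subspaces meeting a given one in dimension $n-2e$ form a manifold of complex dimension
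\[
2e(n-2e)+\tbinom{2e}{2}=e(2n-2e-1).
\]
So the evaluation map lands in a compact set $Y_d\subset Z\times_MZ$ with finitely many strata, of real dimensions $2\dim_\CC Z+2e(2n-2e-1)$. The degree of $\GW_{d\ell}$ is $2\dim_\CC Z+2((2n-4)d-1)$. We claim that, unless $(n,d)=(3,2)$,
\[
(2n-4)d-1>e(2n-2e-1).
\]
For $2\leq e\leq d$ the difference is at least $2e^2-3e-1>0$. For $e\leq1$ the right side is at most $2n-3$, and the claim is immediate. A cohomology class of degree greater than $\dim Y_d$ vanishes on a neighbourhood of $Y_d$, so Lemma \ref{lem:support} gives $\GW_{d\ell}=0$.

Now let $(n,d)=(3,2)$. The degree of $\GW_{2\ell}$ equals the dimension of the connected manifold $Y=Z\times_MZ$. Choose a point $p$, a ball $\mathbb B$ around it, and a vector field $W$ with $W(p)\neq0$ satisfying the hypothesis of Lemma \ref{lem:stokes} on $\mathbb B$. Choose $y_0=(\psi,\psi')\in F_p\times F_p$ with $\psi W(p)\neq\psi'W(p)$. Let $U$ be a thin tubular neighbourhood of $Y$ in $Z\times Z$, and let $U_0$ be its fibre over $y_0$.

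By Gromov compactness, the projections to $M$ of the stable $J_\epsilon$-holomorphic maps in class $2\ell$ have diameter tending uniformly to zero with $\epsilon$. So for small $\epsilon>0$ their evaluations lie in $U$, and any such map evaluating into $U_0$ lies over $\mathbb B$. By Lemma \ref{lem:stokes}, that map would be contained in a fibre, so its evaluation would be $y_0$. It would also have $\psi W$ constant, contradicting the choice of $y_0$. Lemma \ref{lem:support} therefore applies to $U\setminus U_0\simeq Y\setminus\{y_0\}$, which has no homology in degree $\dim Y$.
\end{proof}

\subsection{The contribution of lines}

A line in $F_p$ consists of those $\psi$ which preserve a $4$-plane $P\subset T_pM$ and restrict to a fixed complex structure on $P^\perp$. The lines form a bundle $\LL\to M$ with fibre $SO(2n)/(SO(4)\times U(n-2))$. We orient $\LL$ using $M$ and the complex structure of this fibre. We orient the rank $4$ bundle $P\to\LL$ using $\psi$.

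\begin{nlemma}\label{lem:lines}
The moduli space $\LL$ is clean, and its obstruction bundle is $P$ as an oriented bundle.
\end{nlemma}
\begin{proof}
Let $u$ parametrise a line in $F_p$. The linearised operator preserves $u^*TF_p$. There it is the Dolbeault operator, which is surjective because $F_p$ is homogeneous. On the quotient $u^*L=S^2\times T_pM$ it is the linearisation of $v_1+\psi v_2=0$ at a constant map, namely
\[
D\xi=\xi_1+\psi\xi_2,\qquad \xi:S^2\to T_pM .
\]
On $P^\perp$ this is the standard $\bar\partial$-operator, which is surjective with kernel the constants. It remains to study $D$ on $P$-valued functions. There it has index zero, since $(P,\psi)$ has rank $2$ and degree $-2$.

Put $Q\xi=\psi_2\xi$, which like $D\xi$ is the first component of a $(0,1)$-form. The map $Q$ is injective on $P$, because $\psi_2|_P$ is a non-zero multiple of a complex structure. From $\psi_1=\psi\psi_2$ one checks that $D+Q$ is complex linear, and that
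\[
d\langle\psi\xi,d\xi\rangle(\partial_1,\partial_2)=-\langle Q\xi,D\xi\rangle+2\langle\psi\xi_1,\xi_2\rangle=-\langle Q\xi,D\xi\rangle+|d\xi|^2-|D\xi|^2 .
\]
Stokes' theorem gives
\begin{equation}\label{eq:bochner}
\int|d\xi|^2=\int\langle D\xi,D\xi+Q\xi\rangle .
\end{equation}
If $(D+\rho Q)\xi=0$ with $0\leq\rho\leq1$, the right side equals $-\rho(1-\rho)\int|Q\xi|^2$, so $\xi$ is constant. Thus $\ker D=P$, which proves cleanness, and $D+\rho Q$ is invertible for $0<\rho\leq1$.

Adding a constant $w\in P$ to $\xi$ in \eqref{eq:bochner} shows that $Qw$ is $L^2$-orthogonal to the image of $D$. Hence $Q:\ker D\to\operatorname{coker}D$ is an isomorphism, and it identifies the obstruction bundle with $P$.

For $\rho>0$, the operator $D+\rho Q$ is joined through invertible operators to a complex linear one, so it has positive sign. The canonical orientation of the determinant line at $\rho=0$ is therefore the one for which $Q:\ker D\to\operatorname{coker}D$ preserves orientation. The other two diagonal blocks of the linearised operator are complex linear, and $\psi$ induces the given orientation of $P\oplus P^\perp=T_pM$. So the orientations are as stated.
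\end{proof}

Let $\Lambda$ be the ring of symmetric polynomials in $x_1,\dots,x_n$. Let $\Lambda_0\subset\Lambda$ be the subring invariant under even numbers of sign changes. Then $\Lambda$ is free of rank $2^{n-1}$ over $\Lambda_0=H^*(BSO(2n))$, and the Leray--Hirsch theorem gives
\begin{equation}
H^*(Z)=H^*(M)\otimes_{\Lambda_0}\Lambda .
\end{equation}
Write $\sigma_i$ for the operation changing the sign of $x_i$.

\begin{nprop}\label{prop:chevalley}
We have $c_1\star_t=2m(h+qA)$, where $q=t^{2m}$ and $A$ is the $H^*(M)$-linear extension of the following $\Lambda_0$-linear operator on $\Lambda$:
\begin{equation}\label{eq:A}
(A\phi)(x)=\sum_{i<j}\frac{x_ix_j\,\big(\phi(x)-\phi(\sigma_i\sigma_jx)\big)}{(x_i+x_j)\prod_{k\neq i,j}(x_i-x_k)(x_j-x_k)} .
\end{equation}
\end{nprop}
\begin{proof}
Let $\LL_1$ be the space of pointed lines, with maps $\ev:\LL_1\to Z$ and $\ft:\LL_1\to\LL$. By \eqref{eq:divisor}, Proposition \ref{prop:higher} and Lemmas \ref{lem:obs} and \ref{lem:lines}, the formula holds with
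\[
A\phi=\ev_!\big(\ft^*\big(e(P)\cup\ft_!\ev^*\phi\big)\big).
\]
This is $H^*(M)$-linear. On $\LL_1$ we have $L=P\oplus P^\perp$. Let $x_1,x_2$ be the Chern roots of $P^*$, so that $e(P)=x_1x_2$. We apply the formula for fibre integration in homogeneous bundles \cite{BH}. The map $\ft$ is a $\mathbb{CP}^1$-bundle with vertical Euler class $x_1+x_2$, so
\[
\ft^*\ft_!\ev^*\phi=\frac{\phi(x)-\phi(\sigma_1\sigma_2x)}{x_1+x_2}.
\]
The map $\ev$ is the Grassmann bundle of $(n-2)$-planes in $L$, with vertical Euler class $\prod_{k\geq3}(x_1-x_k)(x_2-x_k)$. Integrating over its fibres gives \eqref{eq:A}.
\end{proof}

\begin{remark}
For $n=3$ and $\alpha=c_1$, formula \eqref{eq:A} gives $A1=A\alpha^2=0$, $A\alpha=2$ and $A\alpha^3=2\alpha^2$. This recovers the matrices in \cite[Section 6]{Hug}.
\end{remark}

\section{The $J$-function as a Wronskian}\label{sec:J}

We now treat $x$ as a point of the polydisc $\Omega=\{|x_i|<1/2n\}$. In a basis of $\Lambda$ over $\Lambda_0$, the operators $h$ and $A$ are matrices with entries in $\Lambda_0$. The equation
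\begin{equation}\label{eq:univ}
\theta\JJ=\JJ(h+qA),\qquad \JJ=q^h\sum_{d\geq0}\JJ_dq^d,\qquad\JJ_0=1,
\end{equation}
amounts to the recursion $(d+\operatorname{ad}h)\JJ_d=\JJ_{d-1}A$. The eigenvalues of $h$ have the form $\frac12\sum\pm x_i$, so those of $\operatorname{ad}h$ have modulus less than $\frac12$ on $\Omega$. Hence $(d+\operatorname{ad}h)^{-1}=O(1/d)$ locally uniformly, and the series converges for all $q$, holomorphically in $x\in\Omega$.

Put $J(q;x)=(\JJ1)(x)$, a symmetric holomorphic function on $\Omega$. By Proposition \ref{prop:chevalley}, its Taylor series evaluated at the Chern roots of $L^*$ is $J(t)$. In particular $\langle J(t),pt\rangle=J(q;0)$.

Fix $\lambda\in\Omega$ such that the $2n$ numbers $\pm\lambda_i$ are distinct. Let $S$ be the space of functions on the $2^n$ points $x=(\pm\lambda_1,\dots,\pm\lambda_n)$. These points form two orbits under even sign changes, and the functions on either orbit form a specialisation of $\Lambda$. So $h$, $A$ and $\JJ$ act on $S$, and $J=\JJ1\in S$ is the restriction of $J(q;\cdot)$.

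Let $V$ be the space of functions on the roots of $\Pi(y)=\prod_i(y^2-\lambda_i^2)$. We write $y\in V$ for the identity function, and also for multiplication by it. For $u,v\in V$ and $\phi\in S$, define
\begin{equation}
(\Psi_u\phi)(x)=\sum_{i}\frac{u(x_i)\,\phi(\sigma_ix)}{\prod_{k\neq i}(x_i-x_k)},\qquad
B(u,v)=2(-1)^{n-1}\sum_{\Pi(a)=0}\frac{a\,u(a)v(-a)}{\Pi'(a)} .
\end{equation}
The form $B$ is symmetric and non-degenerate. As $n\geq3$, the residue theorem gives
\begin{align}
B(y^k,y^l)&=0&&\text{for }k+l\leq2n-3,\label{eq:res1}\\
B\Big(\frac{y^k}{s-y},y^l\Big)&=2(-1)^{n-1+l}\,\frac{s^{k+l+1}}{\Pi(s)}&&\text{for }0\leq k,l\leq2\text{ and }\Pi(s)\neq0.\label{eq:res2}
\end{align}

\begin{nlemma}\label{lem:cliff}
The operators $\Psi_u$ have the following properties.
\begin{enumerate}
\item $\Psi_{y^k}1=0$ for $0\leq k\leq n-2$, while $\Psi_{y^{n-1}}1=1$ and $\Psi_{y^n}1=2h$.
\item $\Psi_u\Psi_v+\Psi_v\Psi_u=B(u,v)$.
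\item $A=\Psi_y\Psi_{y^2}$.
\item $[h+qA,\Psi_u]=\Psi_{(y+qN)u}$, where $Nu=B(u,y^2)\,y-B(u,y)\,y^2$.
\end{enumerate}
\end{nlemma}
\begin{proof}
Part 1 is Lagrange interpolation. Expanding the definition gives
\[
(\Psi_u\Psi_v\phi)(x)=(-1)^{n-1}\sum_i\frac{u(x_i)v(-x_i)}{\prod_{k\neq i}(x_i^2-x_k^2)}\,\phi(x)
+\sum_{i<j}\frac{\big(u(x_i)v(x_j)-u(x_j)v(x_i)\big)\,\phi(\sigma_i\sigma_jx)}{(x_i^2-x_j^2)\prod_{k\neq i,j}(x_i-x_k)(x_j-x_k)} .
\]
The second sum is antisymmetric in $u$ and $v$, and symmetrising the first gives part 2.

For $u=y$ and $v=y^2$, the coefficient of $\phi(\sigma_i\sigma_jx)$ agrees with that in \eqref{eq:A}. So $A-\Psi_y\Psi_{y^2}$ is multiplication by a function. Both operators kill $1$, the second by part 1, which proves part 3.

Finally, $h(x)-h(\sigma_ix)=x_i$ gives $[h,\Psi_u]=\Psi_{yu}$, and parts 2 and 3 give $[A,\Psi_u]=\Psi_{Nu}$.
\end{proof}

Let $\KK=q^y(1+O(q))$ be the $\mathrm{End}(V)$-valued solution of $\theta\KK=\KK(y+qN)$. It exists because the roots of $\Pi$ differ by less than $1$.

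\begin{nlemma}\label{lem:inter}
We have $\JJ\Psi_u=\Psi_{\KK u}\JJ$ for all $u\in V$. Moreover $(\KK1)(a)=f_a$, the series in \eqref{eq:wronskian} with $x=\lambda$.
\end{nlemma}
\begin{proof}
By Lemma \ref{lem:cliff}(4), the operator $\JJ\Psi_{\KK^{-1}u}\JJ^{-1}$ does not depend on $q$. For $0<q<1$ we have $\|q^{\pm h}\|\leq q^{-1/4}$ and $\|q^{-y}\|\leq q^{-1/6}$. So as $q\to0^+$ this operator equals
\[
q^h\Psi_{q^{-y}u}\,q^{-h}+O(q^{1/3})=\Psi_u+O(q^{1/3}).
\]
This proves the first claim.

For the second, write $(\KK u)(a)=\sum_d\kappa_d(u)q^{a+d}$, so that $\kappa_0(u)=u(a)$. For $d\geq1$ and $s=a+d$, the differential equation reads $\kappa_d((s-y)u)=\kappa_{d-1}(Nu)$. Taking $u=y^k/(s-y)$ and using \eqref{eq:res2} gives
\[
\kappa_d(y^k)=\frac{2(-1)^{n-1}s^k}{\Pi(s)}\big(s^3\kappa_{d-1}(y)+s^2\kappa_{d-1}(y^2)\big),\qquad k=0,1,2 .
\]
Thus $\kappa_d(y^k)=(a+d)^k\kappa_d(1)$ for $k\leq2$ and all $d\geq0$, and so
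\[
\kappa_d(1)=(-1)^{n-1}\,\frac{(s-1)\,s\,(2s-1)\,(2s)}{\Pi(s)}\,\kappa_{d-1}(1).
\]
This is the recursion satisfied by the coefficients of $f_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By \eqref{eq:res1}, we have $Ny^k=0$ for $k\leq n-2$, and $Ny^{n-1}=cy$ for a constant $c$. Writing $f=\KK1$, we obtain
\[
\theta^kf=\KK y^k\quad(k\leq n-1),\qquad \theta^nf=\KK(y^n+cqy).
\]
Since $\Psi_y1=0$, Lemma \ref{lem:inter} gives $\Psi_{\theta^kf}J=\JJ\Psi_{y^k}1$ for $0\leq k\leq n$. Also $\JJ h=\theta J$, by \eqref{eq:univ} and $A1=0$. Now evaluate at $x=\lambda$ and use Lemma \ref{lem:cliff}(1). We find that the vector
\[
(0,\dots,0,\,J,\,2\theta J)\in\CC^{n+1}
\]
is a linear combination of the $n$ vectors $(f_{x_i},\theta f_{x_i},\dots,\theta^nf_{x_i})$. The determinant of these $n+1$ vectors therefore vanishes. With $\Wr=\det(\theta^{k-1}f_{x_i})$, this says that
\[
2\,\theta J\cdot\Wr-J\cdot\theta\Wr=0 .
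\]
So $\Wr$ is a constant multiple of $J^2$. As $q\to0$ we have $J^2\sim q^{2h}$ and $\Wr\sim q^{2h}\prod_{i<j}(x_j-x_i)$. This proves \eqref{eq:wronskian} for generic $x\in\Omega$, and hence for all $x\in\Omega$ by continuity.
\end{proof}

\section{Laplace's method for the Wronskian}\label{sec:laplace}

The leading terms of the series $f_{x_i}$ cancel in the Wronskian, so we need an exact decomposition of each series. We obtain one from Barnes integrals, in the classical way (compare \cite{Bra}).

Fix distinct radii $0<r_i<1/2n$, and let $x$ range over the torus $\mathbb T=\{|x_i|=r_i\}$. On $\mathbb T$ the numbers $\pm x_i$ are distinct. All estimates in this section are uniform on $\mathbb T$. Put
\begin{equation}
G(s)=\frac{\Gamma(s)\Gamma(s+1)\Gamma(2s+1)}{\prod_j\Gamma(1+s-x_j)\Gamma(1+s+x_j)},\qquad
\varphi_a=G(a)f_a=\sum_{d\geq0}(-1)^{(m+1)d}G(a+d)q^{a+d},
\end{equation}
for $a\in\{x_1,\dots,x_n\}$. In $\operatorname{Re}s\geq-\frac34$, the only poles of $G$ are simple poles at $0$ and $-\frac12$. Their residues are
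\begin{equation}\label{eq:rho}
\rho_0=\prod_j\frac{\sin\pi x_j}{\pi x_j},\qquad\rho_1=-\pi^{1-n}\prod_j\cos\pi x_j .
\end{equation}
Let $\II=\{-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2\}$, a set with $m$ elements. Define
\begin{equation}\label{eq:saddles}
r=2^{1/m}t,\qquad s_\nu=re^{\pi\ii\nu/m}\quad(\nu\in\II).
\end{equation}
Each $s_\nu$ has positive real part, and summing the geometric series gives $m\sum_\nu s_\nu=Tt$. We abbreviate $e^{-2\pi\ii\nu a}$ to $z^\nu$.

\begin{nlemma}\label{lem:barnes}
For $t>0$ we have
\begin{equation}\label{eq:decomp}
\varphi_a=\sum_{\nu\in\II}z^\nu E_\nu(q)+\pi\rho_0\,\frac{z^{m/2}}{\sin\pi a}+\pi\ii^{-m}\rho_1\,\frac{z^{m/2}}{\cos\pi a}\,q^{-1/2}+R_a(q),
\end{equation}
where the functions $E_\nu$ do not depend on the choice of $a$ among the $x_i$. For each $k\geq0$, as $t\to+\infty$,
\begin{equation}\label{eq:est}
\theta^kE_\nu=(2\pi)^{-m}m^{-1/2}\,s_\nu^{\,k-m-1}e^{2ms_\nu}(1+o(1)),\qquad\theta^kR_a=O(q^{-3/4}).
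\end{equation}
\end{nlemma}
\begin{proof}
For $\operatorname{Re}s\geq-\frac34$ and $|s|\geq1$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
G(s)q^s=\pi^{-1/2}(2\pi)^{-m}s^{-m-3/2}\,(er/s)^{2ms}\,\big(1+O(1/s)\big).
\end{equation}
Let $\gamma_\pm$ be the path running vertically from $-\frac34$ to $-\frac34\pm\ii$ and then horizontally to the right. Let
\[
k_\pm(w)=\frac{e^{\pm\pi\ii mw}}{2\ii\sin\pi w},\qquad\text{so that}\qquad k_+(w)-k_-(w)=\sum_{\nu\in\II}e^{2\pi\ii\nu w}.
\]
The residue of $k_+$ at an integer $d$ is $(-1)^{(m+1)d}/2\pi\ii$. Apply the residue theorem to $G(s)q^sk_+(s-a)$ in the region between $\gamma_-$ and $\gamma_+$. The poles there are $a,a+1,a+2,\dots$, together with $0$ and $-\frac12$. The result is \eqref{eq:decomp}, with
\[
E_\nu=\int_{\gamma_-}G(s)q^se^{2\pi\ii\nu s}\,ds,\qquad
R_a=\int_{\gamma_-}G(s)q^sk_-(s-a)\,ds-\int_{\gamma_+}G(s)q^sk_+(s-a)\,ds .
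\]
Applying $\theta^k$ multiplies each integrand by $s^k$.

For $\pm\operatorname{Im}s\geq1$ we have $k_\pm(s-a)=O(e^{-\pi(m+1)|\operatorname{Im}s|})$. For $\operatorname{Re}s\geq-\frac34$ we have
\[
|(er/s)^{2ms}|=O\big(\exp\big(2m\operatorname{Re}s\cdot\log(er/|s|)+\pi m|\operatorname{Im}s|\big)\big).
\]
So the two contours in $R_a$ may be turned into vertical half-lines starting at $-\frac34$. On these $|q^s|=q^{-3/4}$, and the rest of the integrand decays exponentially. This gives the estimate for $R_a$.

The integrand of $E_\nu$ decays faster than exponentially in closed subsectors of $|\arg s|<\frac\pi2$. We may therefore move the contour onto the ray $s=s_\nu w$, $w\geq1/r$, joined to $-\frac34$ by a fixed compact path. The compact path contributes at most a power of $t$. On the ray,
\[
(er/s)^{2ms}e^{2\pi\ii\nu s}=\exp\big(2ms_\nu\,w(1-\log w)\big).
\]
The function $w(1-\log w)$ attains its maximum only at $w=1$, where it has value $1$ and second derivative $-1$. Since $\arg s_\nu$ is fixed and lies in $(-\frac\pi2,\frac\pi2)$, Laplace's method and \eqref{eq:stirling} give the estimate for $E_\nu$.
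\end{proof}

\begin{nprop}\label{prop:asym}
There is a constant $C_n\neq0$, depending only on $n$, such that uniformly on $\mathbb T$,
\begin{equation}\label{eq:asym}
\lim_{t\to+\infty}t^{m(m+1)/2}e^{-2Tt}J(q;x)^2=C_n\Phi(x)^2,\qquad\text{where}\quad\Phi(x)=\frac{\prod_{i<j}\Gamma(1+x_i+x_j)}{\prod_i\Gamma(1+x_i)} .
\end{equation}
\end{nprop}
\begin{proof}
We write $\doteq$ for equality up to a non-zero factor depending only on $n$. Substitute \eqref{eq:decomp} into the Wronskian $\Wr(\varphi_{x_1},\dots,\varphi_{x_n})$, taken with respect to $\theta$, and expand by multilinearity. Terms in which some $E_\nu$ is repeated vanish. Terms in which some $E_\nu$ is missing are exponentially smaller than $e^{2Tt}$.

Each remaining term is a multiple of $\Wr(g,g',(E_\nu)_{\nu\in\II})$, where $g$ and $g'$ are among $1$, $q^{-1/2}$ and the $R_a$. Expand this determinant along its first two columns. By \eqref{eq:est} and Vandermonde's formula, the minor formed from the derivatives of the $E_\nu$ of orders $2,\dots,m+1$ is
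\[
\doteq t^{m(m+3)/2-m(m+1)}e^{2Tt}(1+o(1)).
\]
Every other $m\times m$ minor of these columns is smaller by a factor $O(1/t)$. Now $\Wr(1,q^{-1/2})=-\frac12t^{-m}$, while all $2\times2$ minors involving an $R_a$ are $O(q^{-3/4})=o(t^{-m})$. Therefore
\begin{equation}\label{eq:lead}
\lim_{t\to+\infty}t^{m(m+1)/2}e^{-2Tt}\,\Wr(\varphi_{x_1},\dots,\varphi_{x_n})\doteq\rho_0\rho_1\,\Delta,
\end{equation}
where $\Delta$ is the determinant of the values at $a=x_1,\dots,x_n$ of the $n$ functions
\[
z^\nu\ \ (\nu\in\II),\qquad \frac{z^{m/2}}{\sin\pi a},\qquad\frac{z^{m/2}}{\cos\pi a}.
\]

Multiply these functions by $\sin2\pi a$. The last two then span the same space as $z^{(m+1)/2}$ and $z^{(m-1)/2}$, and the others become non-zero multiples of $z^{\nu-1}-z^{\nu+1}$. So we obtain a basis of the span of $z^{-(m+1)/2},z^{-(m-1)/2},\dots,z^{(m+1)/2}$. Vandermonde's formula and \eqref{eq:rho} give
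\[
\Delta\doteq\frac{\prod_{i<j}\sin\pi(x_j-x_i)}{\prod_i\sin2\pi x_i},\qquad
\rho_0\rho_1\Delta\doteq\frac{\prod_{i<j}\sin\pi(x_j-x_i)}{\prod_ix_i}.
\]
On the other hand, the reflection formula for the Gamma function gives
\[
\prod_iG(x_i)^{-1}=\Phi(x)^2\,\prod_ix_i\,\prod_{i<j}\frac{\pi(x_j-x_i)}{\sin\pi(x_j-x_i)} .
\]
Since $f_a=\varphi_a/G(a)$, the proposition follows from \eqref{eq:lead} and Theorem \ref{thm:D}.
\end{proof}

\section{Proof of the criterion for Gamma Conjecture $1$}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The functions $J(q;x)$ and $\Phi(x)$ are holomorphic on $\Omega$. By the maximum principle, the convergence in \eqref{eq:asym} is uniform on the polydisc $\{|x_i|\leq r_i\}$. Taking $x=0$ gives
\begin{equation}\label{eq:period}
\langle J(t),pt\rangle^2\sim C_n\,t^{-m(m+1)/2}e^{2Tt}.
\end{equation}
As $\Phi$ has no zeros, the square of $J(q;x)/(J(q;0)\Phi(x))$ tends uniformly to $1$. This function is continuous on the polydisc and equals $1$ at the origin, so it also tends uniformly to $1$. By Cauchy's estimates, every Taylor coefficient of $J(q;x)/J(q;0)$ converges to the corresponding coefficient of $\Phi$. Substituting the Chern roots of $L^*$, we obtain
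\[
\lim_{t\to+\infty}\frac{J(t)}{\langle J(t),pt\rangle}=\frac{\hG(\Lambda^2L^*)}{\hG(L^*)}=\frac{\Gamma_Z}{\hG(L\oplus L^*)} .
\]
Since $L\oplus L^*=\tau^*TM\otimes\CC$, this is \eqref{eq:limit}.

The class $\Gamma_Z$ is invertible and $\tau^*$ is injective. So \eqref{eq:gamma1} holds exactly when the class
\[
\tau^*\log\hG(TM\otimes\CC)=\sum_{k\geq1}\frac{\zeta(2k)}{k}\big(x_1^{2k}+\dots+x_n^{2k}\big)
\]
vanishes. The total Pontryagin class of $M$ pulls back to $\prod_i(1+x_i^2)$. By Newton's identities, the condition is therefore that all rational Pontryagin classes of $M$ vanish.

Finally, Ontaneda \cite[Corollary 4]{Ont} proved that in every dimension at least $4$, and for every $\varepsilon>0$, there is a closed Riemannian manifold with sectional curvatures in $[-1-\varepsilon,-1]$ and non-zero rational Pontryagin classes. Passing to a component and to its orientation cover if necessary, we may take it connected and oriented. In dimension $2n\geq6$ and for $\varepsilon<3/(2n-2)$, it is admissible by Lemma \ref{lem:adm}.
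\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A hyperbolic manifold is admissible by Lemma \ref{lem:adm}. The Pontryagin forms of a metric of constant curvature vanish, so Theorem \ref{thm:B} applies.
\end{proof}

\section{The flat section of the Gamma class}\label{sec:flat}

We first find the spectrum of quantum multiplication.

\begin{nlemma}\label{lem:spec}
The eigenvalues of $c_1\star$ on $H^*(Z)$ are the sums $2^{1/m}m\sum_{\nu\in\II}\pm e^{\pi\ii\nu/m}$. Each choice of signs is counted $2\dim H^*(M)$ times.
\end{nlemma}
\begin{proof}
We use the notation of Section \ref{sec:J}. By Lemma \ref{lem:cliff}(2) and its dimension, $S$ is the spinor module of $(V,B)$. The operators $\Psi_u$ exchange the two orbits, so the functions on these orbits form the two half-spin modules. The operator $h+qA$ is traceless, since \eqref{eq:res1} gives $A=\frac12[\Psi_y,\Psi_{y^2}]$. By Lemma \ref{lem:cliff}(4), it is therefore the spin action of $y+qN\in\mathfrak{so}(V)$. If $y+qN$ has eigenvalues $\pm\eta_1,\dots,\pm\eta_n$, then the eigenvalues of $h+qA$ on an orbit are the sums $\frac12\sum\pm\eta_i$ in which the number of minus signs has a fixed parity.

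The operator $N$ has rank two, and \eqref{eq:res2} gives
\[
\det(s-y-qN)=\Pi(s)\det\left(1-\frac{2(-1)^{n-1}q}{\Pi(s)}\begin{pmatrix}s^4&s^5\\s^3&s^4\end{pmatrix}\right)=\Pi(s)-4(-1)^{n-1}qs^4 .
\]
As $\lambda\to0$, the roots tend to $0$, with multiplicity four, and to the numbers $\pm s_\nu$ of \eqref{eq:saddles}. So at $x=0$ the matrix of $h+qA$ has eigenvalues $\frac12\sum_\nu\pm s_\nu$, with each choice of signs occurring twice.

Now filter $H^*(Z)=H^*(M)\otimes_{\Lambda_0}\Lambda$ by the degree in $H^*(M)$. On the associated graded space, $h+qA$ acts by $\dim H^*(M)$ copies of this matrix. Setting $t=1$ and multiplying by $2m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The convex hull of the eigenvalues in Lemma \ref{lem:spec} is a regular $2m$-gon of circumradius $T$ centred at the origin (a segment if $m=1$). Choosing all signs positive gives $T$, and every other choice has smaller real part. This proves part 1.

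The limit superior in part 2 is the exponential type of the entire function $\langle J(t),pt\rangle$. It is at least $T$ by \eqref{eq:period}. It is at most $T$ by part 1 and Gr\"onwall's inequality, applied along rays to the equation $Y'=Y(c_1\star{}-\mu/t)$ satisfied by $Y=\JJ(t)t^{-\mu}$.

For part 3 we use two known results. First, the system \eqref{eq:flat} has unramified exponential type at $t=\infty$ \cite[Theorem 1.3]{Chen}. Its exponential factors are $e^{-\eta t}$, where $\eta$ runs over the eigenvalues of $c_1\star$. Second, the formal fundamental solution of such a system is Borel summable in all but finitely many directions \cite{Bal}. Together they show that for all but finitely many $\phi\in(-\frac\pi2,\frac\pi2)$ we can write
\[
t^\mu\JJ(t)^{-1}=H(t)\,e^{-Ut}\,C\qquad\text{for }|\arg t-\phi|\leq\tfrac\pi2,\quad|t|\geq1 .
\]
Here $C$ is constant and invertible, $U$ is diagonal with the eigenvalues of $c_1\star$ as its entries, and both $H$ and $H^{-1}$ grow at most polynomially.

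It follows that $CJ(t)=e^{Ut}H(t)^{-1}t^\mu1$. Divide by the quantum period and let $t\to+\infty$. By \eqref{eq:period}, the components belonging to eigenvalues other than $T$ tend to zero. So the limit $\Phi\in H^*(Z)$ in \eqref{eq:limit} satisfies $UC\Phi=TC\Phi$. Hence
\[
e^{Tt}\,t^\mu\JJ(t)^{-1}\Phi=H(t)C\Phi
\]
grows at most polynomially on the sector. Using one positive and one negative value of $\phi$, we obtain the same bound on $|\arg t|<\frac\pi2+\varepsilon$ for some $\varepsilon>0$.

By Proposition \ref{prop:chevalley}, the operator $\JJ(t)$ is $H^*(M)$-linear. Therefore
\[
\JJ(t)^{-1}\Gamma_Z=\tau^*\hG(TM\otimes\CC)\cup\JJ(t)^{-1}\Phi,
\]
and $e^{Tt}s_Z(t)$ also grows at most polynomially on this sector.
\end{proof}

\end{document}
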